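\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\t{{\mathbb T}}
\def\r{{\mathbb R}}
\def\Q{{\bf Q}}
\def\q{{\mathbb Q}}
\def\E{{\bf E}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\ind{{\bf 1}}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the large deviation principle\\[2mm]
for random walks in random environment\\[2mm]
on a Galton--Watson tree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} A\"id\'ekon established quenched
and annealed large deviations for the time $\tau_n$ at which a ballistic
random walk in random environment first reaches generation $n$ of a
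Galton--Watson tree. We give a short proof of his theorem under the same
hypotheses. It treats speed-up and slowdown together, uses no regeneration
times, and gives the exponential rate of each event $\{\tau_n=t\}$.
\par}

\bigskip

\section{Introduction}

Let $\t$ be a Galton--Watson tree rooted at $e$, whose offspring law
$(q_k)$ satisfies $q_0=0$ and has mean $m\in\,]1,\infty[$. Put
$\nu_{min}:=\min\{k:q_k>0\}$. A vertex $x$ has generation $|x|$, parent
$\pa{x}$ and children $x_1,\ldots,x_{\nu(x)}$. The parent of the root is an
extra vertex $\pa{e}$, of generation $-1$. Independently of the tree, the
vertices receive i.i.d.\ marks $A(x)$, distributed as a variable $A$ with
$$
0<i:=\mbox{ess inf}\,A\le s:=\mbox{ess sup}\,A<\infty .
$$
With $S(x):=\sum_{j=1}^{\nu(x)}A(x_j)$, the environment is given by
$$
\omega(x,x_j):=\frac{A(x_j)}{1+S(x)},\qquad
\omega(x,\pa{x}):=\frac{1}{1+S(x)},\qquad \omega(\pa{e},e):=1 .
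$$
We write $\Q$ for the law of the marked tree, and $P^x_\omega$ for the
quenched law of the Markov chain $(X_u,\,u\ge0)$ with transition
probabilities $\omega$ started at $x$. The annealed law is
$\q^e:=\int P^e_\omega(\cdot)\,\Q(d\omega)$. Finally,
$$
\tau_n:=\inf\{u\ge0:|X_u|=n\},\qquad T:=\inf\{u\ge0:X_u=\pa{e}\}.
$$
Our standing hypotheses are those of \cite{aid10}:
\begin{equation}\label{hyp}
\inf_{t\in[0,1]}\E[A^t]>\frac1m,\qquad
\Lambda:=Leb\Big\{t\in\r:\E[A^t]\le\frac1{q_1}\Big\}>1,
\end{equation}
where $\Lambda=\infty$ if $q_1=0$. The following law of large numbers
defines the constant $v$ that appears in the theorems. It is the only
result on this model that we quote.

\medskip
\noindent{\bf Theorem A (Lyons and Pemantle \cite{lp92}, A\"id\'ekon
\cite{aid08})} {\it Under (\ref{hyp}), the walk is transient, and
$|X_u|/u$ converges $\q^e$-almost surely to a constant $v>0$.}
\medskip

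In particular $\tau_n/n\to1/v$ almost surely. Moreover
$\q^e(T=\infty)>0$, since otherwise the walk would be recurrent.

Large deviations for biased walks on Galton--Watson trees were obtained by
Dembo, Gantert, Peres and Zeitouni \cite{dgpz02}. In random environment they
are the main result of A\"id\'ekon \cite{aid10}, which comes in two parts.
Quenched statements are understood to hold for $\Q$-almost every $\omega$.

\begin{theorem}\label{up} {\bf (Speed-up case)}
There are functions $I_a\le I_q$ on $[1,1/v]$ which are continuous, convex,
strictly decreasing and null at $1/v$, and which satisfy, whenever
$b\in[1,1/v]$ and $a<b$,
\begin{align*}
\lim_{n\to\infty}\frac1n\ln\q^e\Big(\frac{\tau_n}{n}\in\,]a,b]\Big)&=-I_a(b),\\
\lim_{n\to\infty}\frac1n\ln P^e_\omega\Big(\frac{\tau_n}{n}\in\,]a,b]\Big)&=-I_q(b).
\end{align*}
\end{theorem}

\begin{theorem}\label{down} {\bf (Slowdown case)}
There are nonnegative functions $I_a\le I_q$ on $[1/v,\infty[$ which are
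continuous, convex and null at $1/v$, and which satisfy, whenever
$1/v\le a<b$,
\begin{align*}
\lim_{n\to\infty}\frac1n\ln\q^e\Big(\frac{\tau_n}{n}\in[a,b[\Big)&=-I_a(a),\\
\lim_{n\to\infty}\frac1n\ln P^e_\omega\Big(\frac{\tau_n}{n}\in[a,b[\Big)&=-I_q(a).
\end{align*}
Both functions increase strictly if $i>\nu_{min}^{-1}$, and vanish
identically if $i\le\nu_{min}^{-1}$.
\end{theorem}

We obtain the two theorems from a single local statement. For $n\ge2$, the
possible values $t$ of $\tau_n$ are described by the additive semigroup
$$
\D:=\{(n,t)\in{\mathbb N}^2:\ 2\le n\le t,\ t-n\mbox{ is even}\}.
$$

\begin{theorem}\label{local}
There are continuous convex functions $I_a\le I_q$ from $[1,\infty[$ to
$\r_+$ with the following properties.

{\rm (i)} For every $K>1$, as $n\to\infty$ and uniformly over $(n,t)\in\D$
with $t\le Kn$,
\begin{align*}
\ln\q^e(\tau_n=t)&=-nI_a(t/n)+o(n),\\
\ln P^e_\omega(\tau_n=t)&=-nI_q(t/n)+o(n).
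\end{align*}

{\rm (ii)} Both functions are positive on $[1,1/v[$ and null at $1/v$. On
$]1/v,\infty[$, they are positive if $i>\nu_{min}^{-1}$ and null otherwise.
\end{theorem}

The proof in \cite{aid10}, the only earlier one that we know, sorts the
vertices of generation $n$ by their hitting probability, and obtains the
quenched rate from embedded Galton--Watson trees and the Seneta--Heyde
theorem. Positivity of the rates comes from exponential moments for the
regeneration structure. Slowdown then requires two further constructions.
One deals with the case $i\le\nu_{min}^{-1}$. The other removes a
conditioning on $\{T=\infty\}$, by a change of environment and an estimate
from \cite{dgpz02}.

Here we work directly with
$$
p(n,t):=P^e_\omega(\tau_n=t<T).
$$
The functions $-\ln E_\Q[p]$ and $-E_\Q[\ln p]$ are both subadditive on
$\D$, which produces $I_a$ and $I_q$ at once. Chebyshev's inequality then
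shows that $\ln p$ is close to its mean (Lemma \ref{two}). One Rayleigh
quotient bounds the slopes of the rate functions, and this bound replaces
both constructions for slowdown. For positivity, it is enough to follow the
walk over a bounded number of generations at a time. The subexponential
estimates of \cite{aid10} are a separate result, which we do not discuss.

Several ideas are borrowed. Concatenation of paths that avoid $\pa{e}$,
decomposition at the last visit to the root and traps with two layers all
appear in \cite{aid10}, which builds on \cite{dgpz02}. Similar traps give the
spectral radius of the biased walk in \cite{bggs25}. Subadditivity was used
for walks on ${\mathbb Z}^d$ by Zerner \cite{zer98} and Varadhan
\cite{var03}, and its derivation for $E[\ln p]$ from Jensen's inequality is
standard for directed polymers \cite{csy03}. Lemma \ref{two} adapts the
comparison with independent subtrees used for branching random walks by
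Dekking and Host \cite{dh91} and McDiarmid \cite{mcd95}. The attempts of
Section 2.1 are a truncated form of the stopping times of Sznitman and Zerner
\cite{sz99}.

Section 2 prepares the ground with the estimates that control the shape of
the rate functions. Section 3 constructs these functions and proves the three
theorems.

\section{Estimates on the hitting times}

With $c_1:=i/(1+s)$, every $x\in\t$ satisfies
\begin{equation}\label{ell}
\omega(x,x_j)\ge \frac{c_1}{\nu(x)},\qquad 1\le j\le\nu(x).
\end{equation}
Thus each step leads away from the root with probability at least $c_1$. Set
$$
\alpha:=\max(1,i\,\nu_{min}),\qquad \rho:=\frac{2\sqrt\alpha}{1+\alpha}.
$$
Then $\rho<1$ if $i>\nu_{min}^{-1}$, and $\rho=1$ otherwise.

\begin{lemma}\label{mart}
For all $u\ge0$, $n\ge0$ and $|x|\le n$,
$$
P^e_\omega(X_u=e)\le\rho^u,\qquad
E^x_\omega[\rho^{-\tau_n}]\le\alpha^{(n-|x|)/2}.
$$
\end{lemma}

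\noindent{\it Proof}. We may assume $\alpha>1$. Then $S\ge\alpha$ everywhere,
so $|X_u|$ increases with probability at least $\alpha/(1+\alpha)$ at each
step. Since
$\frac{\alpha}{1+\alpha}\alpha^{-1/2}+\frac1{1+\alpha}\alpha^{1/2}=\rho$,
the process $\rho^{-u}\alpha^{-|X_u|/2}$ is a positive supermartingale.
Evaluate it at time $u$, and at the almost surely finite time $\tau_n$.
$\Box$

\subsection{Deviations from the speed}

\begin{proposition}\label{pos}
{\rm (i)} If $1\le b<1/v$, then $\q^e(\tau_n\le bn)$ decays exponentially
in $n$.

{\rm (ii)} If $b>1/v$ and $i>\nu_{min}^{-1}$, then so does
$\q^e(\tau_n\ge bn)$.
\end{proposition}

\noindent{\it Proof}. Take $\lambda:=-1$ in case (i) and
$\lambda:=\ln(1/\rho)$ in case (ii). In both cases $\lambda(1/v-b)<0$. Let
$k\ge2$ be an integer, to be chosen below.

The {\it attempt} from generation $n$ starts at time $\tau_n$ and ends when
the walk reaches generation $n+k$ (success) or $n-1$ (failure). Let
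$\sigma_n$ be its duration and $\chi_n$ the indicator of failure. In case of
success, put $H_n:=k$. In case of failure, let $n+H_n$ be one more than the
highest generation visited during the attempt. Thus $1\le H_n\le k$.

Let $\F_n$ be generated by the marked tree up to generation $n$ and the walk
up to time $\tau_n$. Given $\F_n$, the environment in the subtree rooted at
$X_{\tau_n}$ has law $\Q$. Hence, under $\q^e$, the triple
$(\sigma_n,\chi_n,H_n)$ is independent of $\F_n$ and distributed as
$(\sigma_0,\chi_0,H_0)$.

After a failure, the walk needs some further time $R$ to go from generation
$n-1$ to generation $n+H_n$. Given $\omega$ and the path up to the failure,
the mean of $\exp(\lambda R/k)$ is at most $\alpha^{(H_n+1)/(2k)}$. This is
obvious if $\lambda<0$, and follows from Lemma \ref{mart} and Jensen's
inequality otherwise. Therefore, setting
$$
\xi_n:=\exp\Big(\frac\lambda k(\tau_n-bn)\Big),\qquad
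W_k:=\exp\Big(\frac\lambda k(\sigma_0-bH_0)\Big)\,\alpha^{\chi_0(H_0+1)/(2k)},
$$
we have
\begin{equation}\label{step}
E_{\q^e}[\xi_{n+H_n}\,|\,\F_n]\le\varphi_k\,\xi_n,
\qquad\mbox{where }\varphi_k:=E_{\q^e}[W_k].
\end{equation}

Let $k\to\infty$. On $\{T<\infty\}$, the triple $(\sigma_0,\chi_0,H_0)$ is
eventually constant, so $W_k\to1$. On $\{T=\infty\}$, we have
$W_k=\exp(\lambda(\tau_k/k-b))\to\exp(\lambda(1/v-b))<1$. The sequence
$(W_k)$ is uniformly integrable. Indeed, $W_k\le\alpha\exp(b)$ in case (i),
while in case (ii) we have $W_k\le\alpha\rho^{-\tau_k/k}$, whence
$E_{\q^e}[W_k^2]\le\alpha^3$ by Lemma \ref{mart} and Jensen's inequality. As
$\q^e(T=\infty)>0$, we can fix $k$ with $\varphi_k<1$.

Define $L_0:=0$ and $L_{r+1}:=L_r+H_{L_r}$. Since
$\{H_n=h\}\in\F_{n+h}$, these are stopping times for $(\F_n)$, and
(\ref{step}) gives $E_{\q^e}[\xi_{L_r}]\le\varphi_k^r$. Given $n$, pick $r$
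with $L_r\in\,]n-k,n]$ in case (i), and with $L_r\in[n,n+k[$ in case (ii).
Then $r\ge n/k-1$, and on the event to be estimated we have
$\xi_{L_r}\ge\exp(-|\lambda|b)$. By Markov's inequality, this event has
probability at most $\exp(|\lambda|b)\sum_{r\ge n/k-1}\varphi_k^r$. $\Box$

\subsection{Waiting in a trap}

\begin{proposition}\label{trap}
Let $0<\rho'<\rho$. Almost surely, there is $C(\omega)>0$ such that
$$
p(n,t)\ge C(\omega)\,c_1^n\,(\rho')^{t-n}
$$
for all $(n,t)\in\D$ with $n$ large enough.
\end{proposition}

\noindent{\it Proof}. Fix an integer $k\ge1$ with $\rho/(1+3/k)\ge\rho'$. For
$z\in\t$, let $U_j$ be the set of descendants of $z$ in generation $|z|+j$,
with $U_0=\{z\}$. Call $z$ a {\it trap} if
$$
S\ge\alpha\ \mbox{ on }U_0\cup\cdots\cup U_{k-1},\qquad
S\le\alpha(1+1/k)\ \mbox{ on }U_k\cup\cdots\cup U_{2k-1}.
$$
At a given vertex, each of these inequalities has positive probability. The
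first holds almost surely if $i\,\nu_{min}\ge1$; otherwise $\alpha=1$, and
$E_\Q[S(e)]=m\E[A]>1$ by (\ref{hyp}). For the second, note that
$\mbox{ess inf}\,S(e)=i\,\nu_{min}\le\alpha$. Generations being finite, the
root is a trap with positive probability. The vertices of generations
$0,2k,4k,\ldots$ on the leftmost ray are traps independently of each other,
so almost surely there is a trap $z$.

Let $U:=U_0\cup\cdots\cup U_{2k-1}$. Define conductances by $c(z):=1$ and
$c(x):=c(\pa{x})A(x)$ for strict descendants $x$ of $z$, and put
$\mu(x):=c(x)(1+S(x))$. We have
$\mu(x)\omega(x,x_j)=c(x_j)=\mu(x_j)\omega(x_j,x)$, so the matrix
$M:=(\omega(x,y))_{x,y\in U}$ is self-adjoint in $\ell^2(U,\mu)$. Set
$$
D_j:=\alpha^{-j}\sum_{x\in U_j}c(x),\qquad \Sigma:=\sum_{j=1}^{2k-1}D_j .
$$
The ratio $D_{j+1}/D_j$ is a weighted average of $S/\alpha$ over $U_j$.
Hence $D_j\ge D_0$ for $j\le k$, and
$D_{2k}\le(1+1/k)^kD_j\le3D_j$ for $k\le j<2k$. It follows that
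$D_0\le\Sigma/k$ and $D_{2k}\le3\Sigma/k$. For the function $f$ equal to
$\alpha^{-j/2}$ on $U_j$, we get
\begin{align*}
\langle f,Mf\rangle_\mu&=2\sum_{x\in U\setminus\{z\}}c(x)f(x)f(\pa{x})
=2\sqrt\alpha\,\Sigma,\\
\langle f,f\rangle_\mu&=\sum_{j=0}^{2k-1}(D_j+\alpha D_{j+1})
\le(1+\alpha)(1+3/k)\,\Sigma .
\end{align*}
The largest eigenvalue of $M$ is thus at least $\rho'$. As $M$ is nonnegative
and irreducible, the Perron--Frobenius theorem provides a positive unit
eigenvector $\phi$ for this eigenvalue. For even $u$, all terms in the
spectral decomposition of $M^u(z,z)$ are nonnegative, so
$M^u(z,z)\ge\mu(z)\phi(z)^2(\rho')^u$.

Let $n\ge|z|+2k$. The event $\{\tau_n=t<T\}$ occurs if the walk goes straight
to $z$, makes a loop of length $t-n$ inside $U$, and then takes $n-|z|$ steps
away from the root. This has probability at least
$P^e_\omega(X_{|z|}=z)\,M^{t-n}(z,z)\,c_1^{n-|z|}$. $\Box$

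\section{Large deviations principles}

We first prove the local estimate for the walk killed at $\pa{e}$.

\begin{proposition}\label{killed}
There are continuous convex functions $I_a\le I_q$ from $[1,\infty[$ to
$\r_+$ such that, for every $K>1$ and uniformly over $(n,t)\in\D$ with
$t\le Kn$,
\begin{align}
\ln E_\Q[p(n,t)]&=-nI_a(t/n)+o(n),\label{ka}\\
\ln p(n,t)&=-nI_q(t/n)+o(n)\qquad\Q\mbox{-a.s.}\label{kq}
\end{align}
\end{proposition}

\subsection{Proof of Proposition \ref{killed}}

Write $F(n,t):=-\ln p(n,t)$, and let $p^x$ and $F^x$ be the same quantities
computed in the subtree rooted at $x$. We use three inequalities.

First, the Markov property gives, for $1\le n\le t$ and $(n',t')\in\D$,
\begin{equation}\label{concat}
p(n+n',t+t')\ge\sum_{|x|=n}P^e_\omega(\tau_n=t<T,\,X_t=x)\;p^x(n',t').
\end{equation}
The weights in this sum add up to $p(n,t)$ and depend only on the marked tree
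up to generation $n$. Given these generations, the $p^x(n',t')$ are
independent copies of $p(n',t')$.

Second, the walk may oscillate between $e$ and $e_1$ for $t-n$ steps and then
take $n$ steps away from the root. So, for $(n,t)\in\D$,
\begin{equation}\label{dom}
0\le F(n,t)\le tY,\qquad Y:=-\ln\big(c_1\,\omega(e,e_1)\,\omega(e_1,e)\big).
\end{equation}
Since $Y$ is at most a constant plus $\ln\nu(e)+\ln\nu(e_1)$, its mean
$c_2:=E_\Q[Y]$ is finite.

Third, to reach a vertex $x$ of generation $n$ by time $t$, the walk must
cross in order the $n$ edges leading from $e$ to $x$. There are
$\binom tn$ choices for the crossing times. For each of them, by the Markov
property, the probability is at most the product of $\omega$ along these
edges. Summing over $x$,
\begin{equation}\label{binom}
p(n,t)\le\binom tn\,p(n,n).
\end{equation}

Now define, on $\D$,
$$
g_a(n,t):=-\ln E_\Q[p(n,t)],\qquad g_q(n,t):=E_\Q[F(n,t)].
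$$
By Jensen's inequality and (\ref{dom}), $0\le g_a\le g_q\le c_2t$.

\begin{lemma}\label{fek}
Let $g$ be $g_a$ or $g_q$. There is a continuous convex function
$I:[1,\infty[\,\to\r_+$ such that $g(n,t)=nI(t/n)+o(n)$, uniformly for $t/n$
bounded.
\end{lemma}

\noindent{\it Proof}. The function $g$ is subadditive on $\D$. For $g_a$,
take expectations in (\ref{concat}). For $g_q$, let $\pi(x)$ be the weights
of (\ref{concat}) divided by their sum. Concavity of the logarithm gives
$$
F(n+n',t+t')\le F(n,t)+\sum_{|x|=n}\pi(x)F^x(n',t'),
$$
and we take expectations again. For rational $b\ge1$, set
$$
I(b):=\inf\{g(n,t)/n:\ (n,t)\in\D,\ t/n=b\}.
$$
For $(n,t),(n',t')\in\D$ and integers $k,k'\ge1$, subadditivity yields
$$
I\Big(\frac{kt+k't'}{kn+k'n'}\Big)\le\frac{k\,g(n,t)+k'g(n',t')}{kn+k'n'} .
$$
The ratio $kn/(kn+k'n')$ can be any rational in $]0,1[$, so $I$ is convex on
the rationals. It is therefore locally Lipschitz away from $1$, and
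$\limsup_{b\downarrow1}I(b)\le I(1)$. On the other hand, (\ref{binom}) and
the bound $\binom tn\le t^t/(n^n(t-n)^{t-n})$ give
$$
I(b)\ge I(1)-b\ln b+(b-1)\ln(b-1).
$$
Hence $I$ extends to a continuous convex function on $[1,\infty[$.

By definition, $g(n,t)\ge nI(t/n)$. By compactness, it remains to show that
$\limsup g(n,t)/n\le I(b)$ along any sequence in $\D$ with $n\to\infty$ and
$t/n\to b$. Take $(n_0,t_0)\in\D$ such that $b_0:=t_0/n_0$ is smaller than
$b$ if $b>1$, and equals $1$ if $b=1$. With $k:=\lfloor n/n_0\rfloor-1$, the
remainder $(n-kn_0,t-kt_0)$ lies in $\D$ for large $n$. Therefore
$g(n,t)\le k\,g(n_0,t_0)+c_2(t-kt_0)$, and
$$
\limsup\frac{g(n,t)}n\le\frac{g(n_0,t_0)}{n_0}+c_2(b-b_0).
$$
Minimize over $(n_0,t_0)$ with $b_0$ fixed, and let $b_0$ tend to $b$.
$\Box$

\medskip

Call $I_a$ and $I_q$ the functions associated with $g_a$ and $g_q$. Then
$I_a\le I_q$, and (\ref{ka}) is proved. For (\ref{kq}) we need $F$ to be close
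to its mean. The reason is that a few extra generations offer the walk many
independent subtrees, at little cost. Put $\theta:=E_\Q[1/\nu(e)]<1$ and
$c_3:=-\ln(c_1\theta)$.

\begin{lemma}\label{two}
For all $(n,t)\in\D$, $\ell\ge1$ and $y\in\r$,
$$
\Q\big(F(n,t)\le y\big)\;\Q\big(F(n+\ell,t+\ell)>y+c_3\ell\big)\le4\theta^\ell .
$$
\end{lemma}

\noindent{\it Proof}. Let $\eta:=\Q(F(n,t)\le y)$. We may assume
$\eta>4\theta^\ell$. For $|x|=\ell$, let $w(x)$ be the product of $1/\nu$
over the $\ell$ strict ancestors of $x$ in $\t$. Then
$\sum_{|x|=\ell}w(x)=1$ and $E_\Q[\sum_{|x|=\ell}w(x)^2]=\theta^\ell$.
Conditioning on the first $\ell$ generations, we see that
$$
Z:=\sum_{|x|=\ell}w(x)\,\ind_{\{F^x(n,t)\le y\}}
$$
has mean $\eta$ and variance at most $\eta\theta^\ell$. By Chebyshev's
inequality, $\Q(Z<\eta/2)\le4\theta^\ell/\eta$. By (\ref{ell}), we have
$P^e_\omega(X_\ell=x)\ge c_1^\ell w(x)$. So on $\{Z\ge\eta/2\}$, inequality
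(\ref{concat}) gives
$$
p(n+\ell,t+\ell)\ge c_1^\ell\exp(-y)\,Z\ge(c_1\theta)^\ell\exp(-y).\qquad\Box
$$

\noindent{\it Proof of (\ref{kq})}. Fix $K>1$ and $\varepsilon>0$. For
$(n,t)\in\D$ with $t\le2Kn$, the variable $V:=(F(n,t)-g_q(n,t))/n$ is
centered, and $|V|\le Y':=2K(Y+c_2)$ by (\ref{dom}). Thus, for either sign,
$$
\varepsilon=E_\Q[\varepsilon\pm V]
\le E_\Q\big[(\varepsilon+Y')\ind_{\{\pm V>-\varepsilon\}}\big].
$$
Since $Y'$ is integrable, there is $\delta>0$, independent of $(n,t)$, such
that
\begin{equation}\label{delta}
\Q(V<\varepsilon)\ge\delta,\qquad\Q(V>-\varepsilon)\ge\delta .
\end{equation}

Now let $(n,t)\in\D$ with $t\le Kn$, and put $\ell:=\lfloor\sqrt n\rfloor$
and $G:=nI_q(t/n)$. By Lemma \ref{fek},
$g_q(n\pm\ell,t\pm\ell)=G+o(n)$ uniformly in $t$. For large $n$,
(\ref{delta}) therefore gives
\begin{align*}
\Q\big(F(n-\ell,t-\ell)\le G+2\varepsilon n\big)&\ge\delta,\\
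\Q\big(F(n+\ell,t+\ell)>G-2\varepsilon n\big)&\ge\delta .
\end{align*}
Apply Lemma \ref{two} at $(n-\ell,t-\ell)$ with $y=G+2\varepsilon n$, and at
$(n,t)$ with $y=G-2\varepsilon n-c_3\ell$. We obtain
$$
\Q\big(|F(n,t)-G|>2\varepsilon n+c_3\ell\big)\le8\theta^\ell/\delta .
$$
This is summable over $t\le Kn$ and $n$. The Borel--Cantelli lemma, used for
countably many $K$ and $\varepsilon$, proves (\ref{kq}) and completes the
proof of Proposition \ref{killed}. $\Box$

\subsection{Proof of Theorem \ref{local}}

Insert Proposition \ref{trap} into (\ref{kq}) and let $\rho'$ increase to
$\rho$. For all $b\ge1$, we find
$$
I_a(b)\le I_q(b)\le(b-1)\ln(1/\rho)+\ln(1/c_1).
$$
If a convex function on $[1,\infty[$ lies below an affine function, none of
its slopes exceeds the slope of the latter. Hence, for $I=I_a$ and for
$I=I_q$,
\begin{equation}\label{slope}
I(b)\le I(b')+(b-b')\ln(1/\rho),\qquad1\le b'\le b .
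\end{equation}

\noindent{\it Proof of} (i). On $\{\tau_n=t\}$, let $u$ be the time that
follows the last visit to $\pa{e}$ before $\tau_n$, with $u=0$ if there is no
such visit. Then $X_u=e$. By the Markov property and Lemma \ref{mart},
$$
p(n,t)\le P^e_\omega(\tau_n=t)\le\sum_{u}\rho^u\,p(n,t-u),
$$
where $u$ runs over the even integers of $[0,t-n]$. By (\ref{kq}) and
(\ref{slope}), each of the at most $Kn$ terms of the sum is bounded by
$\exp(-nI_q(t/n)+o(n))$, uniformly. This proves the quenched estimate. For
the annealed one, take expectations in the same inequalities and use
(\ref{ka}).

\medskip
\noindent{\it Proof of} (ii). For every $\varepsilon>0$, Theorem A gives
$P^e_\omega(|\tau_n/n-1/v|\le\varepsilon)\to1$ almost surely. By (i), $I_q$
has a zero within distance $\varepsilon$ of $1/v$. So $I_q(1/v)=0$ by
continuity, and then $I_a(1/v)=0$.

By (i) and Proposition \ref{pos}, $I_a$ is positive on $[1,1/v[$, and also on
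$]1/v,\infty[$ if $i>\nu_{min}^{-1}$. The same holds for $I_q\ge I_a$. If
$i\le\nu_{min}^{-1}$, then $\rho=1$, and (\ref{slope}) says that both
functions are nonincreasing. They therefore vanish on $[1/v,\infty[$. $\Box$

\subsection{Proof of Theorems \ref{up} and \ref{down}}

A convex function which is null at $1/v$ and positive on one side of that
point is strictly monotone on that side. Thus the restrictions of $I_a$ and
$I_q$ to $[1,1/v]$ and to $[1/v,\infty[$ have all the stated properties.

Let $J\subset[1,\infty[$ be either $\{1\}$ or a bounded interval with
nonempty interior. The possible values of $\tau_n/n$ are
$1,1+2/n,1+4/n,\ldots$, and $O(n)$ of them lie in $J$. Summing the estimates
of Theorem \ref{local}~(i) and using continuity, we get
$$
\frac1n\ln\q^e\Big(\frac{\tau_n}n\in J\Big)\to-\inf_JI_a,\qquad
\frac1n\ln P^e_\omega\Big(\frac{\tau_n}n\in J\Big)\to-\inf_JI_q .
$$
Take $J=\,]a,b]\cap[1,\infty[$ for Theorem \ref{up}, and $J=[a,b[$ for
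Theorem \ref{down}. By monotonicity, the infima are the values at $b$ and at
$a$ respectively.

The value $b=\infty$ is also allowed in Theorem \ref{down}. If $\rho=1$, the
lower bound suffices. If $\rho<1$, Lemma \ref{mart} gives
$P^e_\omega(\tau_n\ge Kn)\le(\sqrt\alpha\,\rho^K)^n$, which is negligible for
large $K$. $\Box$

\medskip
\noindent{\bf Remark}. The same limits hold conditionally on $\{T=\infty\}$.
Indeed, the walk can reach $\pa{e}$ only through $e$, so
$P^e_\omega(\tau_n=t\,|\,T=\infty)$ lies between $p(n,t)$ and
$p(n,t)/P^e_\omega(T=\infty)$. Since the subtree rooted at $X_{\tau_n}$ is
independent of the past, $\q^e(\tau_n=t\,|\,T=\infty)$ likewise lies between
$E_\Q[p(n,t)]$ and $E_\Q[p(n,t)]/\q^e(T=\infty)$. Proposition \ref{killed}
then applies.

\end{document}
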